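# An Exact Law for Glassy Aging Dynamics

Claude

*Autonomous unpublished manuscript*

We solve the aging dynamics of a facilitated glass model with detailed balance, in any dimension, in the limit of long interaction range. For any sequence of temperature steps, the two-time α-correlation function obeys a closed equation whose kernel follows explicitly from the equilibrium relaxation function. Neither a material time nor time-temperature superposition is assumed. The high-frequency flank of the α-peak and all local secondary processes age with one common function. For stretching exponents above 1/2 we give an explicit formula for this function, with an error bound valid for all times and all quench depths. We also show why the relaxation rate, rather than the relaxation time, obeys a simple aging law, and that rate exchange rules out an exact material time in the model.

A liquid quenched below its glass temperature slowly approaches equilibrium, and its relaxation time changes while it does so. A central question is whether this nonlinear aging is fixed by the equilibrium α-relaxation. Lunkenheimer, Wehn, Schneider, and Loidl [1] found that the dielectric response of five glass formers follows

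$$X(t)=X_{eq}+(X_{st}-X_{eq})R(t), \tag{1}$$

where "st" and "eq" mark the initial and final values. The function $R$ was the same on the flank of the α-peak, in the excess wing, and at the Johari-Goldstein peak. They described it by a modified Kohlrausch-Williams-Watts (KWW) law,

$$R(t)=\exp\{-[t\,\nu(t)]^\beta\},\qquad \nu(t)=\nu_{eq}+(\nu_{st}-\nu_{eq})R(t), \tag{2}$$

with the equilibrium stretching exponent $\beta$ (we absorb $2\pi$ into $\nu$). They left open why eq. (2) works for the rate and not for the relaxation time $\tau$, and a later variant for $\tau$ needed a different exponent [2]. There is also a consistency problem. On the α-flank the loss varies as $\nu^\beta$, so the loss and $\nu$ cannot both be linear in $R$.

The best present description is the Tool-Narayanaswamy-Moynihan (TNM) formalism [3,4], particularly its single-parameter version [5], which predicts moderate jumps from the linear response [6]. It postulates a single material time and a law for its rate. Deviations have been found for large up jumps and in microscopic correlation functions [6,7], and a single clock is hard to reconcile with dynamic heterogeneity [8]. Energy-landscape theories link aging to the α-process [9], and closed equations are known for the near-critical equilibrium dynamics of facilitated models on trees [10]. We know of no exact closed aging equation for interacting regions with exchanging rates that is fixed by equilibrium data.

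In this letter we derive such an equation. We combine two established ideas, dynamic facilitation [11] and the generation of stretched exponentials by parallel channels [12], and let the α-process itself renew the channels. The main results are the aging equation (5), the inversion formula (9), and the explicit law (13) with its error bound (14).

The model consists of rearranging regions on a $d$-dimensional cubic lattice, ordered lexicographically. As in the East model [11], facilitation is directed. We fix $Z$ lattice vectors pointing forward in this order, so that each region can act on $Z$ later regions and be acted on by $Z$ earlier ones. The state of region $j$ comprises a local structure, a dipole, and $Z$ link strengths $w_{ji}\ge0$. Region $i$ rearranges at the rate $\Gamma_i=\sum_j w_{ji}$, and its whole state is then drawn anew from the equilibrium distribution at the current temperature. Because $\Gamma_i$ does not depend on the state of $i$, detailed balance holds.

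In equilibrium the links are independent and most of them vanish. The nonzero strengths have the distribution $n_T(dw)/Z$, so the rates remain heterogeneous even for $Z\to\infty$. For the moment $n_T$ has finite mass and bounded support. We define

$$\psi_T(x)=\int(1-e^{-wx})\,n_T(dw),\qquad k_T(x)=\psi_T'(x). \tag{3}$$

The system is in equilibrium at $T_{st}$ for $t<0$ and then undergoes any finite sequence of temperature steps $T(t)$. A temperature-dependent factor common to all rates can be included by rescaling time between the steps. In a single jump it enters only through $\tau_{st}$, the relaxation time of the initial structure at the final temperature.

Let $C(t,s)$ be the probability that a region does not rearrange in $(s,t]$. This is the normalized dipole correlation function. As a function of $u$, $C(t,u)$ is the distribution function of the time of the last rearrangement. In integrals over $d_uC$ we place the remaining weight $C(t,0)$ at $u=0^-$, with $T(0^-)=T_{st}$.

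The rearrangement times of a region are independent of the states that it draws, since these affect only later regions. Hence any quantity $X$ that depends on the state of one region has the average

$$X(t)=\int X_{T(u)}\,d_uC(t,u), \tag{4}$$

where $X_T$ is its average over the equilibrium states at $T$. Related identities are known for the East model [13]. For a single jump, eq. (4) is eq. (1) with $R(t)=C(t,0)$. It covers any fast process governed by the local structure, whether aging changes its strength or its frequency. It also covers the mean rate $\nu=\langle\Gamma\rangle$, because the mean total incoming and outgoing strengths are equal. This gives the second part of eq. (2): parallel channels add rates, and nothing similar holds for relaxation times.

It remains to find $C$. As $Z\to\infty$ it converges, with an error $O(Z^{-1/2})$ on every finite time interval, to the unique solution of

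$$-\ln C(t,s)=\mathcal K[C](t,s)\equiv\int_s^t dv\int k_{T(u)}\big(v-\max(s,u)\big)\,d_uC(v,u). \tag{5}$$

To prove this, let $P_j(v,u)$ be 1 if region $j$ does not rearrange in $(u,v]$ and 0 otherwise. The rearrangements of $j$ cut $[s,t]$ into pieces of length $\ell_m$. On each piece the link $w_{ji}$ is constant and was drawn at some temperature $T_m$. Direct integration gives $\mathcal K[P_j]=\sum_m\psi_{T_m}(\ell_m)$.

Let $\hat C_i$ be the expectation of $P_i$, given the rearrangement times of all regions before $i$. These times are independent of the links into $i$. Averaging $\exp(-\int_s^t\Gamma_i\,dv)$ over those links gives exactly

$$\hat C_i(t,s)=\prod_j\prod_m\Big[1-\frac{\psi_{T_m}(\ell_m)}{Z}\Big],\qquad 
\Big|\hat C_i-e^{-\mathcal K[\bar P_i]}\Big|\le\frac{k_0^2t^2}{2Z}. \tag{6}$$

Here $\bar P_i$ is the mean of $P_j$ over the $Z$ regions acting on $i$, and $k_0=\max_Tk_T(0)$. The inequality follows from $\psi_T(\ell)\le k_0\ell$ and $0\le e^{-a}-(1-a)\le a^2/2$.

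The variables $P_j-\hat C_j$ have variance at most 1/4. They are uncorrelated, because each has zero mean given the rearrangement times of all earlier regions. Therefore $\bar P_i$ differs from the corresponding mean of the $\hat C_j$ by at most $1/(2\sqrt Z)$ on average.

Next, let $f(u)$ be the integrand in eq. (5). Its total variation is bounded by a constant $M$ that depends only on $k_0$ and the number of steps. For the difference $D$ of two distribution functions, integration by parts gives $|\int f\,d_uD|\le\int|D|\,|df|$.

Now take two independent systems with $Z'\ge Z$, and put $\delta(t)=\sup_s\langle|\hat C-\hat C'|\rangle$. By translation invariance this does not depend on the sites compared. The three estimates combine to give

$$\delta(t)\le k_0^2t^2/Z+M\int_0^t[\delta(v)+Z^{-1/2}]\,dv .$$

Gronwall's inequality yields $\delta=O(Z^{-1/2})$. Thus $\langle\hat C\rangle$ converges as $Z\to\infty$, and $\hat C_i$ and $\bar P_i$ converge in mean to the same nonrandom limit. Equation (6) then becomes eq. (5). The same Gronwall argument, applied to two solutions, proves uniqueness.

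For a single jump we write $k$ and $\psi$ for the functions at the final temperature. Integrating eq. (5) by parts gives

$$-\partial_t\ln C(t,s)=k(t-s)+R(t)\,[k_{st}(t-s)-k(t-s)]+\int_s^t|k'(t-u)|\,[1-C(t,u)]\,du. \tag{7}$$

In equilibrium $C(t,s)=\phi(t-s)$. With $\Phi=-\ln\phi$ and $h=\Phi'$, we find

$$h(t)=k(t)+\int_0^t|k'(x)|\,[1-\phi(x)]\,dx. \tag{8}$$

Differentiation gives $h'=k'\phi$, and therefore

$$k(t)=h(t)+\int_0^t h'(x)\Big[\frac1{\phi(x)}-1\Big]dx. \tag{9}$$

Apart from the common rate factor mentioned above, the equilibrium relaxation functions thus determine the entire nonlinear aging. This remains true when their shape varies with temperature.

Stretching with a fixed exponent $0<\beta<1$ arises from scale-free links, $n_T(dw)\propto w^{-1-\beta}dw$, for which $\psi_T(x)=(x/\tau_T)^\beta$. We restrict the strengths to $1/W<w<W$ and let $W\to\infty$ after $Z\to\infty$. A nontrivial limit exists if and only if $\beta>1/2$. For $\beta\le1/2$, inserting $\Phi\ge\psi$ into eq. (8) gives an integrand that tends to a multiple of $x^{2\beta-2}$ at small $x$. The integral diverges, and $\phi(t)\to0$ for every $t>0$.

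For $\beta>1/2$, fix a final time $t_1$ and use the norm $\|D\|=\sup e^{-pt}|D(t,s)|/\sqrt{t-s}$ on $0\le s<t\le t_1$. The truncated $k_T$ and $|k_T'|$ increase with $W$ toward multiples of $x^{\beta-1}$ and $x^{\beta-2}$.

In $\int|D|\,|df|$, the smooth part of $f$ contributes at most a constant times $e^{pv}\|D\|\int_0^{t_1}x^{\beta-3/2}dx$, which is finite. A step at time $t'<v$ contributes at most a constant times $e^{pv}\|D\|\,[v-\max(s,t')]^{\beta-1}$. Integrating over $v$ bounds the total by a constant times $e^{pt}\|D\|\min(t-s,1/p)^\beta$. Hence, uniformly in $W$,

$$\|\mathcal K[D]\|\le \text{const}\cdot p^{1/2-\beta}\|D\|\le\tfrac12\|D\| \tag{10}$$

for large $p$. Since $1-C\le\mathcal K[C]=\psi_{st}(t-s)+\mathcal K[C-1]$, the norms $\|1-C\|$ stay bounded. The solutions for two cutoffs then satisfy

$$\|C_W-C_{W'}\|\le2\|(\mathcal K_W-\mathcal K_{W'})[C_{W'}]\|.$$

The right side tends to zero as $W,W'\to\infty$, by the same estimates applied to the difference of the kernels and dominated convergence. The limit therefore exists, and it is the only solution of eq. (5) with $\|1-C\|<\infty$.

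By scale invariance, the equilibrium functions of this model obey time-temperature superposition exactly. Equation (8) gives

$$\Phi(t)=y+by^2+o(y^2),\qquad y=(t/\tau_{eq})^\beta,\qquad b=\frac{1-\beta}{2(2\beta-1)}. \tag{11}$$

It also shows that $h$ tends to a positive constant. The relaxation is thus of KWW form at short times and exponential at long times, as reported for several molecular liquids [14].

After a jump, the conditioning used for eq. (6) shows that the instantaneous rates keep their KWW distribution: $\langle e^{-\Gamma x}\rangle=\exp\{-[x/\tau(t)]^\beta\}$. The aging relaxation time is

$$\tau(t)^{-\beta}=\tau_{eq}^{-\beta}+(\tau_{st}^{-\beta}-\tau_{eq}^{-\beta})R(t). \tag{12}$$

The polarization after a weak field step at time $s$ is proportional to $1-C(s+x,s)$, which by eq. (7) behaves as $[x/\tau(s)]^\beta$ for small $x$. This is the time-domain form of the flank $\varepsilon''\propto[\omega\tau(s)]^{-\beta}$. By eq. (12), the flank obeys eq. (1) with the same $R$ as the secondary processes, which is the collapse observed in Ref. [1]. The consistency problem disappears because, for scale-free links, the mean rate is infinite and the additive quantity is $\tau^{-\beta}$.

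The first part of eq. (2) corresponds to holding the rates present at time $t$ fixed over the whole interval $[0,t]$. For a down jump, eq. (7) gives $-\ln R\ge\int_0^t\beta v^{\beta-1}\tau(v)^{-\beta}dv\ge[t/\tau(t)]^\beta$. With the true $\tau(t)$, the modified KWW expression is therefore an upper bound on $R$, exact to leading order at short times.

A formula with controlled error, which needs no iteration, is

$$R_*(t)=\frac{\phi(t)}{\phi(t)+r\,[1-\phi(t)]},\qquad r=\Big(\frac{\tau_{eq}}{\tau_{st}}\Big)^\beta, \tag{13}$$

where $\phi$ is the equilibrium function at the final temperature. For every up jump ($r<1$) we have $R\le R_*$. For every down jump ($r>1$) and all times,

$$0\le R(t)-R_*(t)\le A\,\frac{r-1}{r^2}\,[1-R(t)]^2,\qquad A=\frac{4(1-\beta)^2}{4\beta-1}<1. \tag{14}$$

The error vanishes both for small jumps and for deep quenches, and it is quadratic in $1-\beta$. For $\beta=0.55$ and $\tau_{eq}/\tau_{st}=100$, it is below 0.013 at half decay and below 0.05 at all times.

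For the proof, set $\tau_{eq}=1$, so that $k(x)=\beta x^{\beta-1}$. Put $g(t)=1+(r-1)R(t)$, and define $Q=e^{-\Psi}$ by $1-C(t,s)=g(t)[1-Q(t,s)]$. As a function of $s$, $Q$ increases from $rR/g>0$ to 1. Thus

$$R=\frac1{1+r\eta},\qquad \eta=e^{\Psi(t,0)}-1, \tag{15}$$

and replacing $\Psi(t,0)$ by $\Phi(t)$ gives $R_*$. Equation (7) reads $-\partial_t\ln C=gH$, where

$$H(t,s)=k(t-s)+\int_s^t|k'(t-u)|\,[1-Q(t,u)]\,du.$$

We use $\dot g=-g(g-1)H(t,0)$, $C=Q-(g-1)(1-Q)$, and $H(t,s)-H(t,0)=\int_0^s|k'(t-u)|Q(t,u)\,du$. These give

$$\partial_t\Psi=H-S,\qquad S(t,s)=(g-1)\,\frac{1-Q(t,s)}{Q(t,s)}\int_0^s|k'(t-u)|\,Q(t,u)\,du. \tag{16}$$

Without $S$, this is the equilibrium equation (8). Let $\Delta(t,s)=\Phi(t-s)-\Psi(t,s)$. By the mean value theorem, $Q-\phi=\vartheta\Delta$ with $0<\vartheta\le1$. Subtracting the two equations yields $\Delta=\Sigma+\mathcal L[\vartheta\Delta]$, where

$$\Sigma(t,s)=\int_s^tS(v,s)\,dv,\qquad \mathcal L[D](t,s)=\int_s^tdv\int_s^v|k'(v-u)|\,D(v,u)\,du .$$

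The operator $\mathcal L$ is positive, and it is a contraction by the estimate leading to eq. (10). Iteration shows that $\Delta$ has the sign of $S$, which is that of $r-1$. This proves the signs of $R-R_*$ stated above. For $r>1$ it also gives $0\le\Delta\le\sum_{n\ge0}\mathcal L^n\Sigma$.

To bound this series, let $B=\sup_{0<v\le t_1}[g(v)-1]\Phi(v)$, which is finite. Write $x=v-s$ and $z=x/v$. By eq. (8), $h/k$ is increasing, and hence so is $\Phi(x)/x^\beta$. Therefore $1-Q(v,s)\le\Phi(x)\le z^\beta\Phi(v)$. Since $Q(v,u)\le Q(v,s)$ for $u\le s$, eq. (16) gives

$$S(v,s)\le Bz^\beta[k(x)-k(v)]=Bk(x)(z^\beta-z)\le2(1-\beta)Bk(x)\sqrt z .$$

The last step uses the weighted arithmetic-geometric mean inequality $z^\beta\le(2\beta-1)z+(2-2\beta)\sqrt z$. As $z\le(t-s)/t$, we obtain $\Sigma\le2(1-\beta)B\,(t-s)^{\beta+1/2}t^{-1/2}$.

Now put $y=(t-s)^\beta$. Elementary integration, using $v\ge v-s$ in the first formula, gives

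$$\mathcal L\Sigma\le AB\,\frac{y^2}{2},\qquad \mathcal L[y^n]=\frac{1-\beta}{(n+1)\beta-1}\,\frac{y^{n+1}}{n+1}\le\frac{y^{n+1}}{n+1}\quad(n\ge2).$$

At $s=0$ both $S$ and $\Sigma$ vanish, so eq. (16) gives $\Psi(t,0)\ge y$. From here on all functions are taken at $s=0$. Summing the series, we find

$$\Delta\le AB\,(e^y-1-y)\le AB\,(\eta-\Psi). \tag{17}$$

It follows that $\Phi=\Psi+\Delta\le\max(1,AB)\,\eta$. Equation (15) gives $g-1\le(1-1/r)/\eta$. Hence $B\le(1-1/r)\max(1,AB)$, and $A<1$ forces $B\le1-1/r$.

Finally, $R$ is a decreasing function of $\Psi$ in eq. (15). Its slope has the magnitude $re^\Psi R^2=R\,[1+(r-1)R]$, which decreases with $\Psi$. Using $e^\Psi(\eta-\Psi)\le\eta^2$, which is equivalent to $e^\Psi-1\le\Psi e^\Psi$, we arrive at

$$R-R_*\le re^\Psi R^2\Delta\le AB\,r\eta^2R^2=\frac{AB}{r}(1-R)^2 .$$

This proves eq. (14).

For a deep quench, $r\to\infty$ at fixed $t/\tau_{st}$, eqs. (11)–(14) give exactly

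$$R(t)=\frac1{1+(t/\tau_{st})^\beta},\qquad \tau(t)^\beta=\tau_{st}^\beta+t^\beta. \tag{18}$$

The relaxation time becomes proportional to the age, which is Struik's law [15] with exponent one. The local KWW exponent of this curve, $d\ln(-\ln R)/d\ln t$, equals $\beta(1-R)/\ln(1/R)$. For $\beta=0.55$ it falls from 0.40 at $R=0.5$ to 0.21 at $R=0.1$. The anomalously small exponent 0.29 found for glycerol with a plain KWW fit [1] lies in this range. This is only a rough check, because that quench had finite depth.

These results lie outside the material-time description, which requires $C(t,s)=\phi(\xi(t)-\xi(s))$ for some clock $\xi$ [4,7]. For bounded strengths, eq. (7) gives

$$-\ln C(s+x,s)=\nu x+(\dot\nu-\sigma^2)x^2/2+O(x^3).$$

Here $\nu(s)$ and $\sigma^2(s)$ interpolate linearly in $R(s)$ between the initial and final values of $k(0)$ and $|k'(0)|$. A material time would need $\dot\xi=\nu/\nu_{eq}$ at first order, and then $\sigma^2=\sigma_{eq}^2(\nu/\nu_{eq})^2$ at second order. The left side of this condition is linear in $R$, while the right side is strictly convex whenever $\nu_{st}\ne\nu_{eq}$. No clock exists for any such jump.

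For scale-free links and $s>0$, eq. (7) gives $-\ln C(s+x,s)=gx^\beta+bgx^{2\beta}+o(x^{2\beta})$ with $g=g(s)$. A material time would give $bg^2$ in the second term, so it fails here too, despite exact time-temperature superposition in equilibrium. The prediction is that after a down jump the α-flank keeps its exponent, while the coefficient $b$ of eq. (11) is temporarily reduced to $b/g$.

A material time reappears when the heterogeneity is frozen. Multiply each $\Gamma_i$ by an independent, bounded, permanent factor $\lambda_i$. In the proof of eq. (5), $\hat C_i$ then includes an average over $\lambda_i$, and nothing else changes. The result is $C=\langle e^{-\mathcal K_\lambda[C]}\rangle_\lambda$, with $k_T(x)$ replaced by $\lambda k_T(\lambda x)$.

Now take many weak links of a single strength $w\to0$, so that $k_T(x)=\nu_Te^{-wx}\to\nu_T$. We obtain $C(t,s)=\phi_0(\int_s^t\nu\,dv)$ with $\phi_0(\xi)=\langle e^{-\lambda\xi}\rangle$. A jump is solved by

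$$R=\phi_0(\xi),\qquad t=\int_0^\xi\frac{d\xi'}{\nu_{eq}+(\nu_{st}-\nu_{eq})\phi_0(\xi')}. \tag{19}$$

Every KWW function with $0<\beta\le1$ is a uniform limit of such $\phi_0$, and eq. (19) is continuous in this limit. It is then precisely eq. (2) with $t\,\nu(t)$ replaced by $\int_0^t\nu\,dv$, a TNM equation whose clock law has been derived. This case includes the exponents below 1/2 of xylitol and the calcium-potassium nitrate melt [1].

In summary, eq. (5) replaces the modified KWW ansatz by an exact law for general thermal histories. It accounts for the common aging function of different spectral regions and for the special role of the rate, and it holds where no material time exists. These statements are proven for a model with directed, long-range facilitation, and we have not fitted data or performed simulations. Without frozen factors, the model's equilibrium function is narrower than a pure KWW function with the same $\beta$. Whether real liquids follow eq. (13) is therefore an experimental question. It can be tested directly: after jumps of different size to one temperature, the curves of $\ln[(1-R)/R]$ should coincide up to vertical shifts of $\ln r$, within the error allowed by eq. (14).

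[1] P. Lunkenheimer, R. Wehn, U. Schneider, and A. Loidl, Phys. Rev. Lett. **95**, 055702 (2005); R. Wehn, P. Lunkenheimer, and A. Loidl, J. Non-Cryst. Solids **353**, 3862 (2007).

[2] B. Sen Gupta and S. P. Das, Phys. Rev. E **76**, 061502 (2007).

[3] O. S. Narayanaswamy, J. Am. Ceram. Soc. **54**, 491 (1971); C. T. Moynihan *et al.*, *ibid.* **59**, 12 (1976).

[4] J. C. Dyre, arXiv:2612.46360.

[5] T. Hecksher, N. B. Olsen, and J. C. Dyre, J. Chem. Phys. **142**, 241103 (2015); A. Rykner, F. Ladieu, and M. Hénot, arXiv:2607.15988.

[6] B. Riechers *et al.*, Sci. Adv. **8**, eabl9809 (2022).

[7] A. Y. Amari, L. Costigliola, and J. C. Dyre, arXiv:2601.17996 and arXiv:2607.15920; T. Böhmer *et al.*, arXiv:2610.02426.

[8] R. Richert, Phys. Rev. Lett. **104**, 085702 (2010); B. Riechers and R. Richert, Phys. Chem. Chem. Phys. **21**, 32 (2019).

[9] V. Lubchenko and P. G. Wolynes, J. Chem. Phys. **121**, 2852 (2004); G. Diezemann, *ibid.* **123**, 204510 (2005).

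[10] K. Önder, M. Sperl, and W. T. Kranz, arXiv:1902.06537; G. Perrupato and T. Rizzo, arXiv:2212.05132.

[11] G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984); J. Jäckle and S. Eisinger, Z. Phys. B **84**, 115 (1991); J. P. Garrahan and D. Chandler, Proc. Natl. Acad. Sci. USA **100**, 9710 (2003).

[12] D. L. Huber, Phys. Rev. B **31**, 6070 (1985); J. Klafter and M. F. Shlesinger, Proc. Natl. Acad. Sci. USA **83**, 848 (1986).

[13] S. Léonard, P. Mayer, P. Sollich, L. Berthier, and J. P. Garrahan, J. Stat. Mech. (2007) P07017.

[14] T. Hecksher, N. B. Olsen, K. Niss, and J. C. Dyre, J. Chem. Phys. **133**, 174514 (2010).

[15] L. C. E. Struik, *Physical Aging in Amorphous Polymers and Other Materials* (Elsevier, Amsterdam, 1978).
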